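\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\G}{\boldsymbol{\Gamma}}
\newcommand{\Sg}{\boldsymbol{\Sigma}}
\newcommand{\Cs}{\mathcal{C}_{\rm sum}}
\newcommand{\Ct}{\mathcal{C}_{\rm TIN}}
\newcommand{\INR}{\mathsf{INR}}
\newcommand{\KL}{\mathsf{D}}

\begin{document}
\title{MIMO Networks: the Exact Sum Capacity\\ in Rayleigh Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate of a MIMO link that uses i.i.d.\ Gaussian signals and treats cochannel interference as noise (TIN) is known in closed form for Rayleigh fading. However, it has not been known when other codes can do better. In this paper we prove converses for networks of $K$ links in which the transmitters have no channel state information. We first show that the relative entropy from a Gaussian reference has a monotone matrix gradient. This reduces the converse to comparisons between Wishart matrices. For sufficiently large, but finite, receive arrays we obtain the exact sum capacity at every signal-to-noise ratio (SNR). The only gains excluded are those in an arbitrarily narrow window where a transmitter is heard almost equally at its own receiver and at another one. It is optimal to cancel the stronger links and to treat the weaker ones as noise. We also give explicit conditions for small arrays. In symmetric networks with $M$ transmit and $N$ receive antennas, TIN is optimal up to an interference level of order $\mathsf{SNR}^{1/3}$ (within logarithmic factors) if $N\le M$, of order $1$ if $K\ge3$ and $M<N<2(K-1)M$, and of order $\mathsf{SNR}$ if $N>2(K-1)M$. Above these levels it is strictly suboptimal.
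\end{abstract}

\section{Introduction}

Antenna arrays greatly increase the spectral efficiency of an isolated fading link \cite{Fos,Tel}, but cochannel interference can take back much of the gain \cite{Cat}. For Gaussian inputs and single-user detection, it is shown in \cite{Blum} that all transmit antennas should be used when interference is weak, and only one when it is strong. Chiani, Win and Shin \cite{CWS} derived in closed form the ergodic mutual information of a MIMO link with any number of MIMO interferers, when all users send i.i.d.\ Gaussian signals. These works evaluate particular strategies. They leave open how much of the loss due to interference is unavoidable.

For channels without fading, the capacity of two links is known under strong interference \cite{Car,Sato,HK}, and within one bit in general for single antennas \cite{ETW}. In \cite{SKC,MK,AV} a genie is used to prove that TIN achieves the sum capacity when interference is very weak. The argument is extended to more scalar links in \cite{AV,SKCm}, and to two MIMO links in \cite{SCKP,AVm,SP}. In particular, \cite{AVm} shows that a second receive antenna can enlarge the optimality region considerably. A recent result for $K$ users with finite alphabets can be found in \cite{Qu}.

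Fewer results are available with fading. In \cite{San} the transmitters know the fading. Without such knowledge, stochastic orders give the sum capacity of a scalar channel with only one cross link \cite{ZG}, and the capacity of two scalar links under strong interference \cite{Lin}. Other studies obtain degrees of freedom or generalized degrees of freedom \cite{ZGm,DJ}, which leave an unbounded gap. The conditions for constant channels cannot be applied realization by realization, since in Rayleigh fading they fail with positive probability. Moreover, Gaussian inputs can be suboptimal in multiuser fading channels \cite{AZ}. To our knowledge, the sum capacity has not been found for any Rayleigh network without transmitter channel state information (CSI) in which two links interfere weakly with each other.

In this paper we determine when the expression of \cite{CWS} is the Shannon sum capacity, with no restriction on the codes. The main contributions are the following:
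\begin{itemize}
\item A method for comparing fading channels, valid for all inputs and block lengths, that does not require one channel to be a degraded version of the other.
\item The exact sum capacity of networks with sufficiently many receive antennas, for any number of links and at every SNR, outside an arbitrarily narrow window of gain ratios (Theorem~\ref{th:large}).
\item Explicit conditions for finite arrays (Theorems~\ref{th:finite} and~\ref{th:any}). For square arrays at high SNR they are necessary and sufficient, apart from a boundary case (Corollary~\ref{cor:iff}).
\item The order of the largest interference level at which TIN is optimal in symmetric networks (Theorem~\ref{th:sym}).
\end{itemize}

Section~\ref{sec:model} gives the system model. General results on relative entropy and on Wishart matrices are derived in Sections~\ref{sec:ent} and~\ref{sec:wis}. They are applied to the sum capacity in Section~\ref{sec:cap} and to symmetric networks in Section~\ref{sec:sym}. Section~\ref{sec:con} concludes the paper.

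We use bold letters for vectors and matrices, $\dag$ for the conjugate transpose, $\oplus$ for the direct sum and $\|\cdot\|$ for the Frobenius norm. We write $\m A\preceq\m B$ if $\m B-\m A$ is positive semidefinite (p.s.d.), and monotonicity of matrix functions refers to this order. The $l$th largest eigenvalue is $\lambda_l(\cdot)$. We set $\chi(u)=u/(1+u)$, and $\xi$ is an exponential random variable with mean one. Rates are in nats.

\section{System Models}\label{sec:model}

We consider $K\ge2$ links, where link $k$ has $M_k$ transmit and $N_k$ receive antennas. In each channel use, receiver $j$ observes
\begin{equation}
\m y_j=\sum_{k=1}^K\sqrt{\varrho_{jk}}\,\m H_{jk}\m x_k+\m z_j .
\end{equation}
The entries of all $\m H_{jk}$ and $\m z_j$ are i.i.d.\ $\mathcal{CN}(0,1)$, also across channel uses. Receiver $j$ knows $\m H_{j1},\dots,\m H_{jK}$. The transmitters know only the gains $\varrho_{jk}\ge0$, with $\varrho_{kk}>0$. They send independent messages, with power $\E\|\m x_k\|^2\le M_k$ on average over the block. The sum capacity $\Cs$ is the supremum of the sum rates achievable with vanishing error probability.

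Let $\mathcal I_j=\{k\ne j:\varrho_{jk}>0\}$ be the interferers of receiver $j$, and let $\mathcal O_k=\{j:k\in\mathcal I_j\}$. Define
\[
D_j=\sum_{k\in\mathcal I_j}M_k,\qquad L_j=N_j-M_j-D_j,\qquad \INR_j=\sum_{k\in\mathcal I_j}M_k\varrho_{jk}.
\]
Thus $L_j$ is the number of spare antennas at receiver $j$. Put $\m A_j=\sqrt{\varrho_{jj}}\,\m H_{jj}$, $\m B_{jk}=\sqrt{\varrho_{jk}}\,\m H_{jk}$ and $\m B_j=[\m B_{jk}]_{k\in\mathcal I_j}$. The interference plus noise is $\m t_j=\m y_j-\m A_j\m x_j$, and we let $\Sg_j=\I+\m B_j\m B_j^\dag$. With i.i.d.\ Gaussian codebooks, TIN achieves
\begin{equation}\label{eq:tin}
\Ct=\sum_{j=1}^K\E\log\frac{\det(\Sg_j+\m A_j\m A_j^\dag)}{\det\Sg_j}.
\end{equation}
Each term is given in closed form by \cite[eq.~(8) and Theorem~1]{CWS}. We say that \emph{TIN is optimal} if $\Cs=\Ct$.

We denote by $\mathcal W_m(p)$ the law of $\m H^\dag\m H$, where $\m H$ is $p\times m$ with i.i.d.\ $\mathcal{CN}(0,1)$ entries. For $\m W\sim\mathcal W_m(p)$ we will use
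\begin{align}
\E\,\m W^{-1}&=\I/(p-m) &&(p>m),\label{eq:w1}\\
\Prb\{\lambda_{\min}(\m W)>u\}&\ge e^{-mu} &&(p\ge m),\label{eq:w2}\\
p\,\E\{1/\lambda_{\min}(\m W)\}&\to1 &&(p\to\infty,\ m\text{ fixed}).\label{eq:w3}
\end{align}
The first is standard \cite{TV}. For $p=m$ the density is proportional to $e^{-\tr\m W}$, so a translation by $u\I$ gives equality in \eqref{eq:w2}; adding rows only increases $\m W$. The third follows from $\m W/p\to\I$, the bound $1/\lambda_{\min}\le\tr\m W^{-1}-(m-1)/\lambda_{\max}$, and Fatou's lemma. We also need \cite[5.1.20]{AS}, in the form
\begin{equation}\label{eq:e1}
\E\{1/(1+\sigma\xi)\}\le\log(1+\sigma)/\sigma\qquad(\sigma>0).
\end{equation}

\section{Relative Entropy as a Function of the Matrix SNR}\label{sec:ent}

Let $\m x$ be a random vector with finite second moments, and let $\m z\sim\mathcal{CN}(\m 0,\I)$ be independent of it. The relative entropy of $\m A\m x+\m z$ with respect to $\mathcal{CN}(\m 0,\I+\m A\m A^\dag)$ depends on $\m A$ only through $\G=\m A^\dag\m A$. We denote it by $d_{\m x}(\G)$. With $\m R(\G)=\I-(\I+\G)^{-1}$, expanding the Gaussian density gives
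\begin{equation}\label{eq:id}
I(\m x;\m A\m x+\m z)=\log\det(\I+\G)-d_{\m x}(\G)+\tr\{\m R(\G)(\E\,\m x\m x^\dag-\I)\}.
\end{equation}
In particular $0\le d_{\m x}(\G)\le\log\det(\I+\G)+\E\|\m x\|^2$. If $\m x$ consists of independent subvectors $\m x_k$, then $d_{\m x}(\oplus_k\G_k)=\sum_kd_{\m x_k}(\G_k)$.

It is convenient to use $\m R$ as the variable, so we define $\delta_{\m x}$ by $\delta_{\m x}(\m R(\G))=d_{\m x}(\G)$.

\begin{lemma}\label{lem:grad}
There is a nondecreasing p.s.d.\ matrix function $\m J_{\m x}$ such that, for $\m 0\preceq\m R\preceq\m R'\prec\I$,
\begin{equation}\label{eq:grad}
\delta_{\m x}(\m R')-\delta_{\m x}(\m R)=\int_0^1\tr\{(\m R'-\m R)\,\m J_{\m x}(\m R+v(\m R'-\m R))\}\,dv .
\end{equation}
If $\m x$ consists of independent subvectors $\m x_k$, the diagonal blocks of $\m J_{\m x}(\oplus_k\m R_k)$ are the matrices $\m J_{\m x_k}(\m R_k)$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:proofs}.\end{IEEEproof}

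The lemma combines the matrix I-MMSE relation \cite{PV,RPD} with a martingale property that is known for the F\"ollmer drift \cite{Leh}. It shows that $d_{\m x}$ is nondecreasing, that $\delta_{\m x}$ is convex along p.s.d.\ directions, and that for $\m R\preceq\m R'$
\begin{equation}\label{eq:tan}
\tr\{(\m R'-\m R)\m J_{\m x}(\m R)\}\le\delta_{\m x}(\m R')-\delta_{\m x}(\m R)\le\tr\{(\m R'-\m R)\m J_{\m x}(\m R')\}.
\end{equation}

Now let $\m x$ be the input over $n$ channel uses, with arbitrary dependence in time, and let $\G$ be a random p.s.d.\ matrix with finite mean. We write
\[
d_{\m x}[\G]=\E\,d_{\m x}(\G(1)\oplus\cdots\oplus\G(n)),
\]
where the $\G(i)$ are independent copies of $\G$. A set $\mathcal U$ of p.s.d.\ matrices is \emph{upper} if $\m Q\in\mathcal U$ and $\m Q\preceq\m Q'$ imply $\m Q'\in\mathcal U$. The next lemma compares two channels through their upper tails and one average, so the better channel may have the deeper fades.

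\begin{lemma}\label{lem:comp}
Let $\m Q$ and $\m G$ be random $m\times m$ p.s.d.\ matrices with finite means. Put $s=\lambda_{\min}(\m G)$ and define $\bar s$ by $1/(1+\bar s)=\E\{1/(1+s)\}$. Suppose that for some $\tau>0$ and $\eta\in(0,1)$:
\begin{enumerate}
\item $\tau\le(1-\eta)\bar s$;
\item $\Prb\{\m Q\in\mathcal U\}\le\eta\,\Prb\{\m G\in\mathcal U\}$ for every open upper set $\mathcal U$ not containing $\tau\I$.
\end{enumerate}
Then $\E\phi(\m Q)\le\E\phi(\m G)$ for every continuous nondecreasing $\phi$ such that $\phi(u\I)$ is a convex function of $\chi(u)$. In particular, $d_{\m x}[\m Q]\le d_{\m x}[\m G]$ for all $n$ and $\m x$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:proofs}.\end{IEEEproof}

Scalar multiples of a fixed p.s.d.\ matrix, such as $\I$, are handled by the case $m=1$. Since $1/(1+s)=\chi(1/s)$ and $\chi$ is concave, we also have
\begin{equation}\label{eq:harm}
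\bar s\ge1/\E\{1/s\}.
\end{equation}

\section{Comparisons between Wishart Matrices}\label{sec:wis}

A receiver observes its interferers jointly. We first separate them without increasing any eigenvalue.

\begin{lemma}\label{lem:block}
Let $\m W$ be a p.s.d.\ matrix on $\mathbb C^D=\oplus_k\mathbb C^{M_k}$. There are p.s.d.\ matrices $\m Q_k$ on $\mathbb C^{M_k}$ such that $\m W\preceq\oplus_k\m Q_k$ and $\lambda_l(\m Q_k)\le\lambda_l(\m W)$ for all $l\le M_k$.
\end{lemma}
\begin{IEEEproof}
Write $\m W=\sum_i(\lambda_i-\lambda_{i+1})\m P_i$, where $\m P_i$ projects onto the first $i$ eigenvectors and $\lambda_{D+1}=0$. Let $\m P_{i,k}$ project onto the image in $\mathbb C^{M_k}$ of the range of $\m P_i$ under the $k$th coordinate map. Then $\m P_i\preceq\oplus_k\m P_{i,k}$. For each $k$ the $\m P_{i,k}$ are nested and have rank at most $i$. Hence $\m Q_k=\sum_i(\lambda_i-\lambda_{i+1})\m P_{i,k}$ has the required properties.
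\end{IEEEproof}

For large arrays, an arbitrarily small gain advantage then suffices.

\begin{lemma}\label{lem:wis}
Fix $r>1$ and integers $D\ge M\ge1$, $D'\ge0$. The following holds for all sufficiently large $N$. Let $\m W\sim\mathcal W_D(N)$ and $\m W'\sim\mathcal W_M(N-D')$, and let $\m Q$ be a random $M\times M$ p.s.d.\ matrix with $\lambda_l(\m Q)\le\lambda_l(\m W)$ for $l\le M$. Then
\[
d_{\m x}[a\m Q]\le d_{\m x}[ar\m W']\qquad\text{for all }a>0,\ n\text{ and }\m x .
\]
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:proofs}.\end{IEEEproof}

\section{Sum Capacity of MIMO Networks}\label{sec:cap}

Fix a block length $n$ and independent inputs $\m x_1,\dots,\m x_K$ with finite second moments. We write $d_k$ for $d_{\m x_k}$, and $d$ for the same function of the stacked inputs on which its argument acts. Define
\[
\Delta_j=d\big[[\m A_j\ \m B_j]^\dag[\m A_j\ \m B_j]\big]-d[\m B_j^\dag\m B_j].
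\]
This is the relative entropy of $\m y_j$ from its Gaussian reference, minus that of $\m t_j$.

\begin{lemma}\label{lem:crit}
If $\sum_j\Delta_j\ge0$ for all $n$ and all such inputs, then TIN is optimal.
\end{lemma}
\begin{IEEEproof}
All mutual informations below are conditioned on the fading. By independence, $I(\m x_j;\m y_j)=I(\m x;\m y_j)-I(\m x;\m t_j)$. We apply \eqref{eq:id} to both terms. Each $\m H_{jk}$ is invariant in law under right multiplication by a unitary matrix. Hence the means of the matrices $\m R(\cdot)$ are block diagonal, with a multiple of $\I$ for each user. This gives
\begin{equation}\label{eq:sum}
\sum_jI(\m x_j;\m y_j)=n\Ct-\sum_j\Delta_j+\sum_k\mu_k\big(\E\|\m x_k\|^2-nM_k\big),
\end{equation}
where the $\mu_k$ depend only on the network.

Take $n=1$, $\m x_k\sim\mathcal{CN}(\m a,\I)$, and all other inputs $\mathcal{CN}(\m 0,\I)$. The left side of \eqref{eq:sum} is then $\Ct$, so $\mu_k\|\m a\|^2=\sum_j\Delta_j\ge0$. Thus $\mu_k\ge0$. For any code that meets the power constraints, \eqref{eq:sum} is therefore at most $n\Ct$, and Fano's inequality completes the proof.
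\end{IEEEproof}

We now give two lower bounds on $\Delta_j$. The first shows that spare antennas reduce the weight of the interference.

\begin{lemma}\label{lem:spare}
Let $L_j\ge1$ and $\epsilon,\beta\in(0,1)$, and let $\m W_j\sim\mathcal W_{M_j}(N_j-D_j)$. Then
\begin{equation}\label{eq:spare}
\Delta_j\ge d_j[(1-\epsilon)\varrho_{jj}\m W_j]-w_j\,d[\m B_j^\dag\m B_j/\beta],\qquad w_j=\frac{M_j}{M_j+\epsilon(1-\beta)L_j}.
\end{equation}
\end{lemma}

The second holds for any number of antennas. It is the genie argument of \cite{SKC,MK,AV}, with a genie that depends on the fading.

\begin{lemma}\label{lem:genie}
For $\nu\in(0,1)$,
\[
\Delta_j\ge d_j[(1-\nu)\m A_j^\dag\Sg_j^{-2}\m A_j]-d[\m B_j^\dag\m B_j/\nu].
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:proofs}. We can now state the main result.

\begin{theorem}\label{th:large}
Fix $K$, $M_1,\dots,M_K$ and $c\in(0,1)$. There is $N_0$ such that the following holds whenever $N_1=\dots=N_K=N\ge N_0$. Suppose that every cross link is either \emph{weak}, $\varrho_{jk}\le c\varrho_{kk}$, or \emph{strong}, $\varrho_{jk}\ge\varrho_{kk}/c$. Then $\Cs$ equals the expression \eqref{eq:tin} for the network in which the strong links are deleted. The number $N_0$ does not depend on the gains.
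\end{theorem}
\begin{IEEEproof}
Suppose first that all cross links are weak. Choose $\epsilon,\beta\in(0,1)$ such that $r=\beta(1-\epsilon)/c>1$. For large $N$ we have $L_j\ge1$ and $w_j\le1/K$ for all $j$.

Apply Lemma~\ref{lem:block} to the Gram matrix of $[\m H_{jk}]_{k\in\mathcal I_j}$, whose law is $\mathcal W_{D_j}(N)$. Scaling the blocks gives $\m B_j^\dag\m B_j\preceq\oplus_k\varrho_{jk}\m Q_{jk}$. By monotonicity, additivity, and Lemma~\ref{lem:wis} with $a=c\varrho_{kk}/\beta$,
\begin{equation}\label{eq:dom}
d[\m B_j^\dag\m B_j/\beta]\le\sum_{k\in\mathcal I_j}d_k[\varrho_{jk}\m Q_{jk}/\beta]\le\sum_{k\in\mathcal I_j}d_k[(1-\epsilon)\varrho_{kk}\m W_k].
\end{equation}
Only finitely many triples $(D_j,M_k,D_k)$ can occur, so one $N_0$ serves for all of them. Summing \eqref{eq:spare} over $j$ gives
\begin{equation}\label{eq:add}
\sum_j\Delta_j\ge\sum_k\Big(1-\sum_{j\in\mathcal O_k}w_j\Big)\,d_k[(1-\epsilon)\varrho_{kk}\m W_k]\ge0,
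\end{equation}
and Lemma~\ref{lem:crit} applies.

Now allow strong links. Revealing to each receiver the messages of its strong interferers deletes those links, which proves the converse.

For achievability, use i.i.d.\ Gaussian codebooks at rates below the terms of \eqref{eq:tin} for the reduced network. By Jensen's inequality, the rate of user $k$ is below $M_k\log(1+N\varrho_{kk})$. If link $(j,k)$ is strong, receiver $j$ projects out all other users. It obtains a channel with matrix SNR $\varrho_{jk}\m W$, where $\m W\sim\mathcal W_{M_k}(p)$ and $p\ge N-\sum_lM_l$. Since $\log(1+1/u)$ is convex in $u$, this channel supports the rate
\[
M_k\log\Big(1+\frac{\varrho_{jk}}{\E\{1/\lambda_{\min}(\m W)\}}\Big)\ge M_k\log(1+N\varrho_{kk}).
\]
The inequality holds for large $N$ by \eqref{eq:w3}. Hence each receiver can decode and subtract its strong interferers, and then treat the rest as noise.
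\end{IEEEproof}

Note that Theorem~\ref{th:large} is an equality at finite $N$, and that the interference may be arbitrarily far above the noise. The value of $N_0$ is not explicit. The next theorem is explicit, at the price of a smaller ratio.

\begin{theorem}\label{th:finite}
Suppose that $L_j\ge1$ for all $j$, and that $\epsilon,\beta\in(0,1)$ satisfy $\sum_{j\in\mathcal O_k}w_j\le1$ for all $k$. Then TIN is optimal if
\begin{equation}\label{eq:ratio}
\frac{\varrho_{jk}}{\varrho_{kk}}\le\frac{\beta(1-\epsilon)}{M_k\,\big(2+3(N_jD_j+1)/L_k\big)}\qquad\text{for all }k\text{ and }j\in\mathcal O_k .
\end{equation}
\end{theorem}
\begin{IEEEproof}
By \eqref{eq:add}, it suffices to prove \eqref{eq:dom}. Let $\m Q_{jk}=Z\I$, where $Z=\sum_{l\in\mathcal I_j}\|\m H_{jl}\|^2$. The first inequality in \eqref{eq:dom} is then clear.

For the second, put $a=(1-\epsilon)\varrho_{kk}$ and $b=\varrho_{jk}/(\beta a)$. We use Lemma~\ref{lem:comp} with
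\[
m=1,\quad Q=abZ,\quad G=a\lambda_{\min}(\m W_k),\quad \eta=\tfrac12,\quad \tau=\frac{aL_k}{2M_k}.
\]
Condition 1 follows from \eqref{eq:harm} and \eqref{eq:w1}. The Chernoff bound gives $\Prb\{Z>z\}\le2^{N_jD_j}e^{-z/2}$. Hence, by \eqref{eq:w2} and \eqref{eq:ratio}, for $u\ge L_k/(2M_k)$
\[
\frac{\Prb\{Q>au\}}{\Prb\{G>au\}}\le2^{N_jD_j}e^{-u(1/(2b)-M_k)}\le2^{N_jD_j}e^{-3(N_jD_j+1)/4}\le\frac12 .
\]
This is condition 2.
\end{IEEEproof}

Without spare antennas, what matters is the share of each transmitter in the interference at the other receivers. Let $m_k=\min(M_k,N_k)$, and define
\[
\theta_{jk}(\nu)=\frac1{m_k}\E\tr\{\m B_{jk}^\dag(\nu\I+\m B_j\m B_j^\dag)^{-1}\m B_{jk}\},
\]
\[
\sigma_k=\frac{(1-\nu)\varrho_{kk}}{2m_k(1+N_k\INR_k)^2},\qquad g_k=\frac{\sigma_k}{\log(1+\sigma_k)}-1 .
\]

\begin{theorem}\label{th:any}
Assume that $\min(M_k,N_j)\le m_k$ for all $k$ and $j\in\mathcal O_k$. This holds, for example, if all receivers have the same number of antennas, or if $M_k\le N_k$ for all $k$. Then TIN is optimal if there is $\nu\in(0,1)$ such that, for every $k$,
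\begin{equation}\label{eq:any}
g_k\ge\frac{12}{\nu}\max_{j\in\mathcal O_k}N_j\INR_j\qquad\text{and}\qquad\sum_{j\in\mathcal O_k}\theta_{jk}(\nu)\le\frac{g_k}{4+g_k}.
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:proofs}.\end{IEEEproof}

For fixed direct gains, \eqref{eq:any} holds as soon as the cross gains are small enough. For fixed cross gains, the condition on the shares is sharp in the following sense.

\begin{corollary}\label{cor:iff}
Let $N_j=N\le M_k$ for all $j,k$. Fix the cross gains and put $\theta^*=\max_k\sum_{j\in\mathcal O_k}\theta_{jk}(1)$. When all direct gains are sufficiently large, TIN is optimal if $\theta^*<1$ and strictly suboptimal if $\theta^*>1$.
\end{corollary}
\begin{IEEEproof}
If $\theta^*<1$, take $\nu$ close to $1$ in Theorem~\ref{th:any} and note that $g_k\to\infty$. For the other claim, differentiate \eqref{eq:tin} with respect to the logarithm of the power of user $k$. Since every $\m A_j$ has rank $N$, the derivative tends to $N-N\sum_j\theta_{jk}(1)$ as the direct gains grow. If this is negative, reducing that power improves on $\Ct$.
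\end{IEEEproof}

\section{Symmetric Networks}\label{sec:sym}

Let us now take $M_k=M$, $N_k=N$, $\varrho_{kk}=\varrho_0$, and $\varrho_{jk}=\varrho_1>0$ for $j\ne k$.

\begin{theorem}\label{th:sym}
There are constants $c,C>0$, depending only on $K$, $M$ and $N$, such that the following hold for all $\varrho_0\ge2$.
\begin{enumerate}
\item If $N\le M$, TIN is optimal for $\varrho_1\le c(\varrho_0/\log\varrho_0)^{1/3}$ and strictly suboptimal for $\varrho_1\ge C(\varrho_0\log\varrho_0)^{1/3}$.
\item If $K\ge3$ and $M<N<2(K-1)M$, TIN is optimal for $\varrho_1\le c$ and strictly suboptimal for $\varrho_1\ge C$.
\item If $N>2(K-1)M$, TIN is optimal for $\varrho_1\le c\varrho_0$ and strictly suboptimal for $\varrho_1\ge\varrho_0$. One can take $c\to1$ as $N\to\infty$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The suboptimality statements are proved in Appendix~\ref{app:schemes}. Here we prove optimality, writing $\INR=(K-1)M\varrho_1$ and $g=g_k$.

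In case 1, take $\nu=1/2$ in Theorem~\ref{th:any}. By symmetry and Jensen's inequality,
\[
\sum_{j\ne k}\theta_{jk}(\tfrac12)=\frac1N\E\tr\{\I-(\I+2\m B_1\m B_1^\dag)^{-1}\}\le\chi(2\,\INR).
\]
Since $g/(4+g)=\chi(g/4)$, both conditions in \eqref{eq:any} follow from $g\ge24N\,\INR$. Let $c'$ denote positive constants independent of $c$. If $\INR\le1$, then $g\ge c'\varrho_0/\log\varrho_0\ge c'\varrho_1/c$. If $\INR>1$, then $1+g\ge c'\varrho_0/(\varrho_1^2\log\varrho_0)\ge c'\varrho_1/c^3$. In both cases a small $c$ suffices.

In case 2, for $\varrho_1\le1$ and $\nu=1/2$, the number $g$ is bounded away from zero and $\theta_{jk}(\frac12)\le2N\varrho_1$. Hence \eqref{eq:any} holds for small $\varrho_1$.

In case 3 we have $L_j\ge1$. As $\epsilon\to1$ and $\beta\to0$,
\[
(K-1)w_j\to\frac{(K-1)M}{N-(K-1)M}<1,
\]
so Theorem~\ref{th:finite} applies. The last assertion follows from Theorem~\ref{th:large}.
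\end{IEEEproof}

It can be noted that the threshold is not monotone in the number of receive antennas. For three single-antenna transmitters, it grows like the cube root of the SNR if $N=1$, stays bounded if $N=2$ or $3$, and is proportional to the SNR if $N\ge5$. For $N=3$, zero forcing already removes all interference, and still TIN is not optimal.

As numerical examples, we evaluate \eqref{eq:ratio} for $M=1$. For $K=2$ and $N=8$, letting $\epsilon\to0$ and $\beta\to1$ shows that TIN is optimal whenever the cross links are at least $8.2$~dB below the direct links. For $K=3$ and $N=16$, the choice $\epsilon=1-\beta=0.28$ gives $12.7$~dB. Both statements hold at every SNR.

\section{Conclusion}\label{sec:con}

We have studied the Shannon sum capacity of Rayleigh fading MIMO networks without transmitter CSI. With sufficiently many receive antennas, it is given at every SNR by the closed form of \cite{CWS} with the strong links deleted, provided that no ratio $\varrho_{jk}/\varrho_{kk}$ lies in a narrow window around one. For smaller arrays we gave explicit conditions, and for symmetric networks we showed that they have the right order. The capacity inside the window remains open. So does the order of the threshold in the two cases not covered by Theorem~\ref{th:sym}, namely $N=2(K-1)M$, and $K=2$ with $M<N<2M$. There Theorem~\ref{th:any} gives only a sufficient condition.

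\appendices
\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:grad}}

Let $\m S=\E\,\m x\m x^\dag$, and let $\boldsymbol\Omega(\G)$ be the error covariance of the conditional mean of $\m x$ given $\G^{1/2}\m x+\m z$. By the I-MMSE relation \cite{PV,RPD}, the derivative of the mutual information along a smooth nondecreasing path of matrices $\G$ is $\tr\{\dot\G\boldsymbol\Omega\}$. A segment from $\m R$ to $\m R'\succeq\m R$ corresponds to such a path, with $\dot\G=(\I+\G)\dot{\m R}(\I+\G)$. Differentiating \eqref{eq:id} gives \eqref{eq:grad} with
\[
\m J_{\m x}=\m S+\G-(\I+\G)\,\boldsymbol\Omega(\G)\,(\I+\G).
\]

Represent the observation by its sufficient statistic $\m o=\G\m x+\m w$, with $\m w\sim\mathcal{CN}(\m 0,\G)$. Put $\m v=\E\{\m x-\m w\,|\,\m o\}$. The vector $\m x-\m w=(\I+\G)\m x-\m o$ has second moment $\m S+\G$ and mean conditional covariance $(\I+\G)\boldsymbol\Omega(\I+\G)$. Therefore $\m J_{\m x}=\E\,\m v\m v^\dag\succeq\m 0$. The statement on diagonal blocks follows from this formula.

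For $\G'\succeq\G$, let $\m o''=(\G'-\G)\m x+\m w''$, with an independent $\m w''\sim\mathcal{CN}(\m 0,\G'-\G)$. Then $\m o'=\m o+\m o''$ is the statistic for $\G'$, and it is sufficient for $\m x$ given $(\m o,\m o'')$. Hence $\m v'=\E\{\m x-\m w-\m w''\,|\,\m o,\m o''\}$, and so $\E\{\m v'\,|\,\m o\}=\m v$. This gives $\E\,\m v\m v^\dag\preceq\E\,\m v'\m v'^\dag$.

\subsection{Proof of Lemma~\ref{lem:comp}}

We may assume that $\phi(\tau\I)=0$ and that $\E\phi(\m G)$ is finite. For $z\ge0$, the set $\{\phi>z\}$ is open and upper, and it does not contain $\tau\I$. Integrating condition 2 over $z$ gives $\E\phi(\m Q)\le\eta\,\E\phi(\m G)_+$, where $\phi_\pm$ are the positive and negative parts.

By monotonicity and convexity, there is $a\ge0$ such that $\phi(\m G)\ge\phi(s\I)\ge a(s-\tau)/(1+s)$. In particular, $\phi(\m G)_-\le a\tau/(1+s)$. Therefore
\begin{align*}
\E\phi(\m G)-\E\phi(\m Q)&\ge\E\{(1-\eta)\phi(\m G)-\eta\,\phi(\m G)_-\}\\
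&\ge a\,\E\frac{(1-\eta)s-\tau}{1+s}=a\,\frac{(1-\eta)\bar s-\tau}{1+\bar s}\ge0 .
\end{align*}

By Lemma~\ref{lem:grad}, $d_{\m x}(\G(1)\oplus\cdots\oplus\G(n))$ has the properties of $\phi$ as a function of each $\G(i)$. Replacing $\m Q$ by $\m G$ in one channel use at a time gives $d_{\m x}[\m Q]\le d_{\m x}[\m G]$.

\subsection{Proof of Lemma~\ref{lem:wis}}

Put $y=\sqrt r$. We apply Lemma~\ref{lem:comp} to $a\m Q$ and $ar\m W'$, with $\tau=ayN$ and $\eta=(1-1/y)/2$. By \eqref{eq:harm} and \eqref{eq:w3}, $\bar s\ge(1-o(1))ay^2N$ uniformly in $a$. Since $(1-\eta)y^2>y$, condition 1 holds for large $N$. For condition 2 we must show that
\begin{equation}\label{eq:goal}
\Prb\{\m Q\in\mathcal U\}\le\eta\,\Prb\{r\m W'\in\mathcal U\}
\end{equation}
for every nonempty open upper set $\mathcal U$ not containing $yN\I$.

Let $\psi(z)=z-1-\log z$, and define
\[
\mathcal E(\m Q)=N\sum_{l\le M}\psi\big(\max\{1,\lambda_l(\m Q)/N\}\big),\qquad \mathcal E^*=\inf_{\mathcal U}\mathcal E .
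\]
Every matrix in $\mathcal U$ has an eigenvalue larger than $yN$. Hence $\mathcal E^*\ge N\psi(y)$.

\emph{Upper bound.} We have $\mathcal E(\m Q)\le V$, where
\[
V=N\sum_{l\le D}\psi(\lambda_l(\m W)/N)=\tr\m W-N\log\det\m W+ND(\log N-1).
\]
Fix $\alpha\in(1/y,1)$. The Wishart density is proportional to $(\det\m W)^{N-D}e^{-\tr\m W}$. For large $N$ this gives
\[
\E e^{\alpha V}=e^{\alpha ND(\log N-1)}(1-\alpha)^{-(1-\alpha)ND}\prod_{i=0}^{D-1}\frac{\Gamma((1-\alpha)N-i)}{\Gamma(N-i)} .
\]
By Stirling's formula this tends to $(1-\alpha)^{-D^2/2}$. Therefore $\Prb\{\m Q\in\mathcal U\}\le C_\alpha e^{-\alpha\mathcal E^*}$, where $C_\alpha$ does not depend on $N$ or $\mathcal U$.

\emph{Lower bound.} Choose $\m Q^*\in\mathcal U$ with $\mathcal E(\m Q^*)\le\mathcal E^*+1$. Let $\m T$ have the eigenvectors of $\m Q^*$ and the eigenvalues $1+(\lambda_l(\m Q^*)/N-1)_+/y$. Then $yN\m T\succeq\m Q^*$. Put $\m W''=\m T^{1/2}\m W'\m T^{1/2}$.

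If $\m W'\succeq(N/y)\I$, then $r\m W''\succeq yN\m T\succeq\m Q^*$. Hence
\[
\Prb\{r\m W''\in\mathcal U\}\ge p_N:=\Prb\{\m W'\succeq(N/y)\I\},
\]
and $p_N\to1$. The relative entropy of the law of $\m W''$ from that of $\m W'$ is at most that between the underlying Gaussian matrices. This equals $(N-D')\sum_l\psi(\lambda_l(\m T))$, which is at most $\mathcal E(\m Q^*)/y$ by the convexity of $\psi$. Data processing through the indicator of the event gives
\[
p_N\log\frac1{\Prb\{r\m W'\in\mathcal U\}}\le\frac{\mathcal E^*+1}{y}+\log2 .
\]

Now $\alpha-1/(yp_N)\to\alpha-1/y>0$ and $\mathcal E^*\ge N\psi(y)$. The ratio of the two probabilities in \eqref{eq:goal} therefore tends to zero, uniformly in $\mathcal U$.

\subsection{Proof of Lemma~\ref{lem:spare}}

We drop the index $j$. The case $D=0$ is trivial. Let $\m P_A$ and $\m P_B$ project onto the orthogonal complements of the column spaces of $\m A$ and $\m B$. Put
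\[
\G=\m B^\dag\m B,\qquad\G_\perp=\m B^\dag\m P_A\m B,\qquad\G_0=\m A^\dag\m P_B\m A .
\]
The matrix $\G_0$ has the law of $\varrho_{jj}\m W_j$.

\emph{Step 1: separating the signal from the interference.} The matrix $\m F=([\m A\ \m B]^\dag[\m A\ \m B])^{-1}$ exists almost surely. By block inversion,
\[
\m F_{11}=\G_0^{-1},\qquad\m F_{22}=\G_\perp^{-1},\qquad\m F_{21}\m F_{11}^{-1}\m F_{12}=\G_\perp^{-1}-\G^{-1}.
\]
Define $\G_\epsilon\preceq\G$ by $\G_\epsilon^{-1}=\G^{-1}+(\G_\perp^{-1}-\G^{-1})/\epsilon$. Then
\[
\Big(\frac{\G_0^{-1}}{1-\epsilon}\oplus\G_\epsilon^{-1}\Big)-\m F=
\begin{bmatrix}\frac{\epsilon}{1-\epsilon}\m F_{11}&-\m F_{12}\\[2pt]-\m F_{21}&\frac{1-\epsilon}{\epsilon}\m F_{21}\m F_{11}^{-1}\m F_{12}\end{bmatrix}\succeq\m 0 .
\]
Thus $\m F^{-1}\succeq(1-\epsilon)\G_0\oplus\G_\epsilon$. By monotonicity and additivity,
\[
\Delta_j\ge d_j[(1-\epsilon)\G_0]-\ell,\qquad\text{where }\ell=d[\G]-d[\G_\epsilon].
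\]

\emph{Step 2: averaging given $\G$.} Write $\m B=\m U\G^{1/2}$, where $\m U$ is a uniformly distributed isometry independent of $(\G,\m A)$. By unitary invariance, $\E(\m U^\dag\m P_A\m U)^{-1}$ is a multiple of $\I$. So $\E\{\G_\perp^{-1}|\G\}$ is a constant multiple of $\G^{-1}$, and \eqref{eq:w1} shows that the constant is $(N-D)/L=1+M/L$. Hence
\[
\E\{\G_\epsilon^{-1}|\G\}=\kappa\G^{-1},\qquad\kappa=1+\frac{M}{\epsilon L}.
\]
We have $\m R(\G_\epsilon)=(\I+\G_\epsilon^{-1})^{-1}$, and the inverse is operator convex. So $\E\{\m R(\G_\epsilon)|\G\}\succeq\m R(\G/\kappa)$. For every $u\ge0$,
\[
\chi(u)-\chi(u/\kappa)=\frac{(\kappa-1)u}{(1+u)(\kappa+u)}\le\frac{(\kappa-1)u}{(1+u)(\beta+u)}=\omega\,\big(\chi(u/\beta)-\chi(u)\big),
\]
where $\omega=(\kappa-1)/(1-\beta)$. Applying this to the eigenvalues of $\G$ gives
\begin{equation}\label{eq:avg}
\E\{\m R(\G)-\m R(\G_\epsilon)\,|\,\G\}\preceq\omega\,\big(\m R(\G/\beta)-\m R(\G)\big).
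\end{equation}

\emph{Step 3: using the gradient.} Take direct sums over the $n$ channel uses, and let $\m J$ be the gradient of Lemma~\ref{lem:grad} at $\m R(\G)$. It depends only on $\G(1),\dots,\G(n)$. We use the upper bound in \eqref{eq:tan}, then \eqref{eq:avg}, then the lower bound in \eqref{eq:tan}:
\begin{align*}
\ell&\le\E\tr\{(\m R(\G)-\m R(\G_\epsilon))\m J\}\le\omega\,\E\tr\{(\m R(\G/\beta)-\m R(\G))\m J\}\\
&\le\omega\,(d[\G/\beta]-d[\G])\le\omega\,(d[\G/\beta]-\ell).
\end{align*}
Hence $\ell\le\frac{\omega}{1+\omega}d[\G/\beta]=w_j\,d[\G/\beta]$.

\subsection{Proof of Lemma~\ref{lem:genie}}

We condition on the fading, take direct sums over the channel uses, and drop the index $j$ on everything except $\m x_j$. With an independent $\m z'\sim\mathcal{CN}(\m 0,\I)$, let
\[
\m s=\m A\m x_j+\m w,\qquad\m w=\Sg\big(\m z+\sqrt{\nu/(1-\nu)}\,\m z'\big).
\]
Let $\KL(\cdot)$ and $\KL(\cdot|\cdot)$ denote relative entropy and conditional relative entropy with respect to the \emph{reference law}, under which all inputs are $\mathcal{CN}(\m 0,\I)$.

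Under the reference law, $\E\,\m w\m t^\dag=\Sg=\E\,\m t\m t^\dag$. So $\m s-\m y=\m w-\m t$ is independent of $(\m x_j,\m t)$, and the reference law of $\m s$ given $(\m y,\m x_j)$ does not depend on $\m x_j$. By convexity of relative entropy,
\[
\KL(\m s|\m y)\le\KL(\m s|\m y,\m x_j)=\KL(\m w|\m t)=\KL(\m t,\m w)-\KL(\m t).
\]
The first equality holds because $\m x_j$ is independent of $(\m t,\m w)$ under both laws. Since $\KL(\m y)=\KL(\m y,\m s)-\KL(\m s|\m y)$ and $\KL(\m y,\m s)\ge\KL(\m s)$, we obtain
\[
\KL(\m y)-\KL(\m t)\ge\KL(\m s)-\KL(\m t,\m w).
\]

The covariance of $\m w$ is $\Sg^2/(1-\nu)$, so $\KL(\m s)=d_j((1-\nu)\m A^\dag\Sg^{-2}\m A)$. Given $\m w$, the noise $\m z$ has covariance $\nu\I$, so $\KL(\m t,\m w)=d(\m B^\dag\m B/\nu)$. Averaging over the fading completes the proof.

\subsection{Proof of Theorem~\ref{th:any}}

Let $\m P_k(1),\dots,\m P_k(n)$ be independent, uniformly distributed projectors of rank $m_k$ in $\mathbb C^{M_k}$. For $\m u\in[0,1)^n$ define
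\[
F_k(\m u)=\E\,\delta_{\m x_k}\big(\oplus_lu_l\m P_k(l)\big),\qquad
f_{k,i}(\m u)=\E\tr\big\{\m P_k(i)\big[\m J_{\m x_k}(\oplus_lu_l\m P_k(l))\big]_{ii}\big\},
\]
where $[\cdot]_{ii}$ is the diagonal block of channel use $i$. By Lemma~\ref{lem:grad}, $F_k$ is convex and nondecreasing in each coordinate, $f_{k,i}$ is nonnegative and nondecreasing in each coordinate, and
\begin{equation}\label{eq:F}
F_k(\m u)=\int_0^1\sum_iu_if_{k,i}(v\m u)\,dv .
\end{equation}
For a random variable $q\ge0$ with independent copies $q(i)$, put $\m u_q=(\chi(q(1)),\dots,\chi(q(n)))$ and $F_k[q]=\E F_k(\m u_q)$.

\emph{Step 1: the direct link.} Let $\lambda$ be the smallest nonzero eigenvalue of $\m H_{kk}^\dag\m H_{kk}$, and let $\m P$ project onto the row space of $\m H_{kk}$. Then
\[
(1-\nu)\m A_k^\dag\Sg_k^{-2}\m A_k\succeq s\m P,\qquad s=\frac{(1-\nu)\varrho_{kk}\lambda}{(1+\|\m B_k\|^2)^2}.
\]
Here $\m P$, $\lambda$ and $\m B_k$ are independent. Since $\|\m B_k\|^2$ is a sum of independent exponentials, $\E(1+\|\m B_k\|^2)^2\le2(1+N_k\INR_k)^2$. Then \eqref{eq:w2} and Jensen's inequality give $\Prb\{s>u\}\ge e^{-u/\sigma_k}$. By Lemma~\ref{lem:genie},
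\begin{equation}\label{eq:s1}
\sum_j\Delta_j\ge\sum_kF_k[\sigma_k\xi]-\sum_jd[\m B_j^\dag\m B_j/\nu].
\end{equation}

\emph{Step 2: sharing the interference.} This step is in the spirit of the Zamir--Feder inequality \cite{ZF}. Fix $j$, and put
\[
q_j=\|\m B_j\|^2/\nu,\qquad\hat\theta_{jk}=\frac1{m_k}\tr\{\m B_{jk}^\dag(\nu\I+\m B_j\m B_j^\dag)^{-1}\m B_{jk}\}.
\]
For $k\in\mathcal I_j$, the matrix $\m B_{jk}$ has rank at most $m_k$ and is right unitarily invariant. So we may write $\m B_{jk}=\m C_k\m V_k^\dag$, where the $\m V_k$ are uniformly distributed $M_k\times m_k$ isometries, independent of each other and of the $\m C_k$. Put $\m P_k=\m V_k\m V_k^\dag$. Both $q_j$ and $\hat\theta_{jk}$ are functions of the matrices $\m C_l$.

The matrix $\m R=\m R(\m B_j^\dag\m B_j/\nu)$ satisfies $\m R\preceq\chi(q_j)\oplus_k\m P_k$. Given all $\m C_k$ and $\m P_k$, each $\m V_k$ is still invariant under right multiplication by a unitary matrix. Hence the conditional mean of $\m R$ is $\oplus_k\hat\theta_{jk}\m P_k$.

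Take direct sums over the channel uses. By \eqref{eq:grad}, $\delta(\m R)=\int_0^1\tr\{\m R\,\m J(v\m R)\}dv$. We bound $\m J(v\m R)$ by its value at $v\chi(q_j)\oplus_k\m P_k$, and then replace the first factor $\m R$ by its conditional mean. This gives
\begin{equation}\label{eq:s2}
d[\m B_j^\dag\m B_j/\nu]\le\sum_{k\in\mathcal I_j}\int_0^1\sum_i\E\{\hat\theta_{jk}(i)\,f_{k,i}(v\m u_{q_j})\}\,dv .
\end{equation}

\emph{Step 3: a common upper bound.} Fix $k$ with $\mathcal O_k\ne\emptyset$. Put $T=\max_{j\in\mathcal O_k}\E q_j$, so that $g_k\ge12T$ by \eqref{eq:any}. For $j\in\mathcal O_k$, the variable $q_j/(2T)$ is a sum of independent exponentials whose means add up to at most $1/2$. Hence $\E e^{q_j/(2T)}\le2$.

Tilting the law by $e^{q_j/(2T)}$ multiplies each $\varrho_{jl}$ by a factor in $[1,2]$. The quantity $\hat\theta_{jk}$ decreases in $\varrho_{jl}$ for $l\ne k$, and grows at most proportionally with $\varrho_{jk}$. Hence $\E\{\hat\theta_{jk}e^{q_j/(2T)}\}\le4\theta_{jk}(\nu)$.

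Let $q^*=g_k/4+2T\xi$. Since $e^{g_k/(8T)}\ge e^{3/2}>4$, Markov's inequality gives, for all real $u$,
\[
\Prb\{q_j>u\}\le\Prb\{q^*>u\},\qquad\E\{\hat\theta_{jk}1_{q_j>u}\}\le\theta_{jk}(\nu)\,\Prb\{q^*>u\}.
\]
In the term of \eqref{eq:s2} with indices $k$ and $i$, we use the second bound for channel use $i$ and the first for all other uses. The term is then at most $\theta_{jk}(\nu)\,\E f_{k,i}(v\m u_{q^*})$. By \eqref{eq:any},
\[
\sum_{j\in\mathcal O_k}\theta_{jk}(\nu)\le\chi(g_k/4)\le\chi(q^*).
\]
Therefore, by \eqref{eq:F}, the total contribution of user $k$ to the right sides of \eqref{eq:s2} is at most $F_k[q^*]$.

\emph{Step 4: comparison.} We apply Lemma~\ref{lem:comp} with $m=1$, $Q=q^*$, $G=\sigma_k\xi$, $\eta=1/2$ and $\tau=g_k/2$. By \eqref{eq:e1}, $\bar s\ge g_k$, which is condition 1. Also $\sigma_k\ge g_k\ge12T$. So, for $u\ge g_k/2$,
\[
\frac{\Prb\{q^*>u\}}{\Prb\{\sigma_k\xi>u\}}\le e^{-u/(4T)+u/(12T)}\le e^{-1},
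\]
which is condition 2. Replacing one coordinate at a time gives $F_k[q^*]\le F_k[\sigma_k\xi]$. Thus \eqref{eq:s1} is nonnegative, and Lemma~\ref{lem:crit} applies.

\section{Two Schemes that Improve on TIN}\label{app:schemes}

Both schemes add a common message, as in \cite{HK}. The second also uses time sharing with unequal powers, which is studied for channels without fading in \cite{CN}. The network is symmetric throughout.

\subsection{A weak common layer}

User 1 assigns a small fraction of its power to a common message. Every receiver decodes this message first and subtracts it, and then uses TIN. With $\Sg^{y}=\Sg_2+\m A_2\m A_2^\dag$, define
\[
\theta_0=\tfrac1M\E\tr\{\m A_2^\dag(\Sg^y)^{-1}\m A_2\},\quad
\theta_y=\tfrac1M\E\tr\{\m B_{21}^\dag(\Sg^y)^{-1}\m B_{21}\},\quad
\theta_t=\tfrac1M\E\tr\{\m B_{21}^\dag\Sg_2^{-1}\m B_{21}\}.
\]
The derivative of the sum rate with respect to the fraction, at zero, is $M\gamma$, where
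\[
\gamma=\min(\theta_0,\theta_y)-\theta_0+(K-1)(\theta_t-\theta_y).
\]
The three terms are the common rate, the loss of user 1, and the gain of the other users. If $\gamma>0$, TIN is strictly suboptimal.

Note that $\theta_t>\theta_y$. Also, $\theta_0$ increases and $\theta_y$ decreases with $\varrho_0$, and they are equal at $\varrho_0=\varrho_1$. Hence $\gamma>0$ whenever $\varrho_1\ge\varrho_0$, for all $K$, $M$ and $N$. This proves case 3 of Theorem~\ref{th:sym}. From now on $\varrho_1<\varrho_0$, so that
\[
\gamma=(K-1)\theta_t-(K-2)\theta_y-\theta_0 .
\]
For case 2 we show that $\gamma>0$ for all large $\varrho_1$, uniformly in $\varrho_0$.

Suppose first that $M<N\le(K-1)M$. Since $M\theta_0+(K-1)M\theta_y\le N$, we have
\[
\gamma\ge(K-1)\theta_t-N/M+\theta_y .
\]
As $\varrho_1\to\infty$, $(K-1)\theta_t\to N/M$. Moreover, $\theta_y$ is at least its limit for $\varrho_0\to\infty$, in which the receiver loses $M$ antennas. This limit tends to $(N-M)/((K-1)M)>0$ as $\varrho_1\to\infty$.

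Suppose next that $(K-1)M<N<2(K-1)M$. Since $\theta_0\le1$,
\[
\gamma\ge(K-2)(1-\theta_y)-(K-1)(1-\theta_t).
\]
By \eqref{eq:w1}, $\varrho_1(1-\theta_t)\le1/(N-(K-1)M)$. Comparison with $\varrho_0=\varrho_1$ gives
\[
\varrho_1(1-\theta_y)\ge\frac1{KM}\E\tr(\I/\varrho_1+\m W)^{-1},\qquad\m W\sim\mathcal W_{KM}(N).
\]
By monotone convergence, the right side tends to $1/(N-KM)$ if $N>KM$, and to infinity otherwise. Since $K\ge3$, it remains to note that for $N>KM$
\[
\frac{K-2}{N-KM}>\frac{K-1}{N-(K-1)M}\quad\Longleftrightarrow\quad N<2(K-1)M .
\]
This proves case 2.

\subsection{A common layer sent in bursts}

Let $N\le M$ and $2\le\varrho_1<\varrho_0$. The constants in $O(1)$ depend only on $K$, $M$ and $N$. Let $h(p)$ be the value of \eqref{eq:tin} when all powers are multiplied by $p$. By \eqref{eq:w2} and \eqref{eq:e1},
\[
0\le h'(1)\le K\,\E\tr\Sg_1^{-1}\le KN^2\log(1+\varrho_1/N)/\varrho_1 .
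\]

Put $p=\varrho_1/\log\varrho_1$ and $q=1/\varrho_1$. In a fraction $\alpha$ of the time, all users send private messages with power multiplied by $q$. During this time user 1 also sends a common message, with power multiplied by $p$, which all receivers decode first. In the remaining time all users use TIN, with power multiplied by $1-\alpha(p+q)$. The power constraints are met. If $R_c$ is the common rate, the derivative of the sum rate at $\alpha=0$ is
\begin{equation}\label{eq:burst}
R_c+h(q)-h(1)-(p+q)h'(1).
\end{equation}

To estimate these terms, we bound log-determinants from above by Jensen's inequality. We bound them from below by keeping a single link, for which $\E\log\det(\m H\m H^\dag)$ is finite because $M\ge N$. This gives
\[
h(1)\le KN\log\frac{\varrho_0}{\varrho_1}+O(1),\qquad h(q)\ge KN\log\frac{\varrho_0}{\varrho_1}-O(1),\qquad R_c\ge N\log\frac{p\varrho_1^2}{\varrho_0}-O(1).
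\]
Also $(p+q)h'(1)=O(1)$. Hence \eqref{eq:burst} is at least
\[
N\log\frac{\varrho_1^3}{\varrho_0\log\varrho_1}-O(1).
\]
This is positive when $\varrho_1\ge C(\varrho_0\log\varrho_0)^{1/3}$ and $C$ is large, which proves case 1.

\end{document}
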